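\documentclass[a4paper,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Br}{\operatorname{Br}}

\title{Loewy lengths of centers of blocks\\ and abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $B$ be a block of a finite group with defect group $D$ over an algebraically closed field $F$ of characteristic $p>0$. Külshammer and Sambale used source algebras to show that the Loewy length of the center of $B$ satisfies $LL(ZB)\le LL(FD)$ if $D$ is abelian. We prove their theorem by one short induction based on the Brauer homomorphism and $p'$-sections. The same argument establishes the inequality for all defect groups.
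\end{abstract}

\section{Introduction}

Let $G$ be a finite group, let $F$ be an algebraically closed field of characteristic $p>0$, and let $B$ be a block of $FG$ with defect group $D$. For a finite-dimensional $F$-algebra $\Lambda$ we write $Z\Lambda$ for the center, $J\Lambda$ for the Jacobson radical and
\[R\Lambda:=\{z\in Z\Lambda: z\,J\Lambda=0\}\]
for the \emph{Reynolds ideal}, the intersection of the center with the socle. The \emph{Loewy length} $LL(\Lambda)$ is the least integer $l\ge 0$ with $(J\Lambda)^l=0$, where $(J\Lambda)^0:=\Lambda$.

Following work of Passman~\cite{Passman}, Okuyama~\cite{Okuyama} proved $LL(ZB)\le|D|$, and Otokita~\cite{Otokita} lowered this bound to $|D|-|D|/\exp(D)+1$. For abelian defect groups the optimal bound is due to Külshammer and Sambale~\cite[Theorem~1]{KS}.

\begin{Theorem}[Külshammer--Sambale]\label{main}
If the defect group $D$ of $B$ is abelian, then
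\[LL(ZB/RB)<LL(FD)\qquad\text{and}\qquad LL(ZB)\le LL(FD).\]
\end{Theorem}

The proof in \cite{KS}, the only one known to us, passes to subsections and inertial quotients. It then applies two theorems of Watanabe~\cite{W1,W2} on blocks with abelian defect groups and the tensor decomposition of source algebras from \cite{KOW}. The proof in this note needs none of these tools. It uses no characters and does not depend on the value of $LL(FD)$.

Our starting point is taken from Otokita~\cite[proof of Theorem~1.3]{Otokita}, who credits Okuyama~\cite{Okuyama}: a central element $z$ lies in the Reynolds ideal as soon as $u-1$ annihilates $\Br_{\langle u\rangle}(z)$ for every $p$-element $u$. A variant of this criterion is \cite[Proposition~2]{KS}. The earlier arguments continue in a quotient of a centralizer, such as $\C_G(u)/\langle u\rangle$. The new step is to stay in $\C_G(u)$ and carry the factor $u-1$ through the induction. Each step then trades one factor from the radical of the center for one factor $u-1$. The elements $u$ chosen along the way commute, so they generate an abelian $p$-subgroup.

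For this reason only the abelian subgroups of $D$ matter. In Section~3 we note that $LL(ZB)\le LL(FD)$ holds for every block, as suggested in the introduction of \cite{KS}.

We use the following standard facts (see \cite[Chapters~2 and~4]{Navarro}). Let $P$ be a $p$-subgroup of $G$. Then $JFP$ is the augmentation ideal of $FP$. The \emph{Brauer homomorphism}
\[\Br_P\colon ZFG\to ZF\C_G(P),\qquad\sum_{g\in G}\alpha_gg\mapsto\sum_{g\in\C_G(P)}\alpha_gg\]
is a homomorphism of $F$-algebras. It vanishes on the block idempotent $1_B$ unless $P$ is conjugate to a subgroup of $D$. Since $JZFG$ is the set of nilpotent central elements, we have $JZFG\subseteq JFG$ and $\Br_P(JZFG)\subseteq JZF\C_G(P)$. Finally, a \emph{$p'$-section} of $G$ is the set of all $g\in G$ whose $p'$-part $g_{p'}$ lies in a given $p$-regular conjugacy class.

\section{Abelian defect groups}

We begin with the criterion mentioned above.

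\begin{Lemma}\label{crit}
Let $z\in ZFG$ such that $(u-1)\Br_{\langle u\rangle}(z)=0$ for every $p$-element $u\in G$. Then $z\in RFG$.
\end{Lemma}
\begin{proof}
Write $z=\sum_{g\in G}\alpha_gg$. Let $g\in G$ have $p$-part $u$ and $p'$-part $s$. Then $g,s\in\C_G(u)$, and the coefficient of $g$ in $(u-1)\Br_{\langle u\rangle}(z)$ is $\alpha_s-\alpha_g$. Hence $\alpha_g=\alpha_s$, and $z$ is constant on the $p'$-sections. It is classical that such elements lie in $RFG$ (see \cite{Reynolds,Kuelshammer}).

For completeness we recall the reason. Let $a=\sum_{g\in G}\beta_gg\in JFG$, and let $K$ be the span of the commutators $xy-yx$ in $FG$. Choose a power $q$ of $p$ such that $a^q=0$ and $g^q=g_{p'}$ for all $g\in G$. Taking $p$-th powers induces an additive map on $FG/K$, so $\sum_g\beta_g^qg_{p'}\in K$. The coefficients of an element of $K$ sum to zero on every conjugacy class. Therefore $\bigl(\sum_{g\in S}\beta_g\bigr)^q=0$ for every $p'$-section $S$. Since $g\mapsto\alpha_{g^{-1}}$ is constant on each $S$, the coefficient $\sum_g\alpha_{g^{-1}}\beta_g$ of $1$ in $za$ vanishes. Applying this to $ah^{-1}\in JFG$ for all $h\in G$ gives $za=0$.
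\end{proof}

The induction becomes possible when $1_B$ is replaced by an arbitrary central element.

\begin{Proposition}\label{key}
Let $z\in ZFG$ and $n\ge 0$ such that $\Br_A(z)(JFA)^{n+1}=0$ for every abelian $p$-subgroup $A\le G$. Then $z(JZFG)^n\subseteq RFG$. In particular, $z(JZFG)^{n+1}=0$.
\end{Proposition}
\begin{proof}
We use induction on $n$, for all finite groups at once. Let $u\in G$ be a $p$-element, and put
\[H:=\C_G(u),\qquad w:=(u-1)\Br_{\langle u\rangle}(z)\in ZFH.\]
If $A$ is an abelian $p$-subgroup of $H$, then $A_1:=A\langle u\rangle$ is an abelian $p$-subgroup of $G$ with $\C_G(A_1)=\C_H(A)$. Hence the Brauer homomorphism $\Br^H_A$ of $H$ sends $w$ to $\Br_{A_1}(z)(u-1)$. Since $u-1\in JFA_1$ and $JFA\subseteq JFA_1$, we obtain
\[\Br^H_A(w)(JFA)^n\subseteq\Br_{A_1}(z)(JFA_1)^{n+1}=0.\]
It follows that $w(JZFH)^n=0$. Indeed, for $n=0$ the choice $A=1$ gives $w=0$, and for $n\ge1$ we apply the induction hypothesis to $H$, $w$ and $n-1$. Now every $y\in(JZFG)^n$ satisfies
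\[(u-1)\Br_{\langle u\rangle}(zy)=w\Br_{\langle u\rangle}(y)\in w(JZFH)^n=0.\]
As $u$ was arbitrary, Lemma~\ref{crit} yields $zy\in RFG$. The last assertion follows from $JZFG\subseteq JFG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n:=LL(FD)-1$, and let $A\le G$ be an abelian $p$-subgroup. If $\Br_A(1_B)\ne0$, then $A$ is conjugate to a subgroup of $D$, and so $(JFA)^{n+1}=0$. Thus Proposition~\ref{key} applies to $z=1_B$ and gives
\[(JZB)^n=1_B(JZFG)^n\subseteq B\cap RFG=RB\qquad\text{and}\qquad(JZB)^{n+1}=0.\]
This means that $LL(ZB/RB)\le n<LL(FD)$ and $LL(ZB)\le n+1=LL(FD)$.
\end{proof}

\section{Non-abelian defect groups}

The preceding proof did not use the commutativity of $D$. We record what it gives in general.

\begin{Theorem}\label{general}
Let $B$ be a block of $FG$ with an arbitrary defect group $D$, and let
\[\lambda(D):=\max\{LL(FA):A\le D\text{ abelian}\}.\]
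Then $LL(ZB/RB)<\lambda(D)$ and $LL(ZB)\le\lambda(D)$. If $D$ is non-abelian, then $LL(ZB)<LL(FD)$.
\end{Theorem}
\begin{proof}
For the first two inequalities, repeat the proof of Theorem~\ref{main} with $n:=\lambda(D)-1$. Now let $D$ be non-abelian, and choose an abelian subgroup $A<D$ with $LL(FA)=n+1$. Take $0\ne a\in(JFA)^n$ and $g\in D\setminus A$. Since $a$ and $ag$ have disjoint supports, $0\ne a(g-1)\in(JFD)^{n+1}$. Hence $\lambda(D)<LL(FD)$.
\end{proof}

If $D$ has order $p^d>1$ and exponent $p^e$, then $LL(ZB)\le d^2p^e$ by Külshammer, Otokita and Sambale~\cite[Theorem~6]{KOS}. Otokita~\cite[Theorems~2 and~5]{Otokita2} obtained the following sharper bound for some classes of blocks, including those with abelian or metacyclic defect groups. We can now prove it for all blocks.

\begin{Corollary}
Let $B$ be a block of $FG$ whose defect group $D$ has order $p^d>1$ and exponent $p^e$. Write $d=qe+r$ with $0\le r<e$. Then
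\[LL(ZB)\le q(p^e-1)+p^r,\]
and the inequality is strict if $D$ is non-abelian.
\end{Corollary}
\begin{proof}
Let $A\le D$ be abelian of type $(p^{a_1},\ldots,p^{a_s})$. Then $a_i\le e$ for all $i$ and $\sum_i a_i\le d$. Since $FA$ is the tensor product of the algebras $F[X]/(X^{p^{a_i}})$, we have
\[LL(FA)=1+\sum_i(p^{a_i}-1).\]
Append terms $a_i=1$ until $\sum_i a_i=d$. Each new term increases the right hand side, and at least one is needed if $D$ is non-abelian. The right hand side also increases when two terms $0<a_i\le a_j<e$ are replaced by $a_i-1$ and $a_j+1$. Repeating this step, we arrive at $q$ terms equal to $e$ and at most one further non-zero term, which equals $r$. The right hand side is then $q(p^e-1)+p^r$, and Theorem~\ref{general} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Kuelshammer}
B. Külshammer, \textit{Bemerkungen über die Gruppenalgebra als symmetrische Algebra}, J. Algebra \textbf{72} (1981), 1--7.

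\bibitem{KOW}
B. Külshammer, T. Okuyama and A. Watanabe, \textit{A lifting theorem with applications to blocks and source algebras}, J. Algebra \textbf{232} (2000), 299--309.

\bibitem{KOS}
B. Külshammer, Y. Otokita and B. Sambale, \textit{Loewy lengths of centers of blocks II}, arXiv:1703.01917.

\bibitem{KS}
B. Külshammer and B. Sambale, \textit{Loewy lengths of centers of blocks}, arXiv:1607.06241.

\bibitem{Navarro}
G. Navarro, \textit{Characters and blocks of finite groups}, London Math. Soc. Lecture Note Series, Vol. 250, Cambridge University Press, Cambridge, 1998.

\bibitem{Okuyama}
T. Okuyama, \textit{On the radical of the center of a group algebra}, Hokkaido Math. J. \textbf{10} (1981), 406--408.

\bibitem{Otokita}
Y. Otokita, \textit{Some studies on Loewy lengths of centers of $p$-blocks}, arXiv:1605.07949.

\bibitem{Otokita2}
Y. Otokita, \textit{Loewy lengths of centers of blocks and exponents of defect groups}, arXiv:1912.09044.

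\bibitem{Passman}
D. S. Passman, \textit{The radical of the center of a group algebra}, Proc. Amer. Math. Soc. \textbf{78} (1980), 323--326.

\bibitem{Reynolds}
W. F. Reynolds, \textit{Sections and ideals of centers of group algebras}, J. Algebra \textbf{20} (1972), 176--181.

\bibitem{W1}
A. Watanabe, \textit{Note on a $p$-block of a finite group with abelian defect group}, Osaka J. Math. \textbf{26} (1989), 829--836.

\bibitem{W2}
A. Watanabe, \textit{Notes on $p$-blocks of characters of finite groups}, J. Algebra \textbf{136} (1991), 109--116.

\end{thebibliography}
\end{document}
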